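\documentclass[onecolumn,pre]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\J}{\mathbf{J}}
\newcommand{\Jh}{\hat{\mathbf{J}}}
\newcommand{\Jc}{\check{\mathbf{J}}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\Lh}{\hat{\mathbf{L}}}
\newcommand{\Lc}{\check{\mathbf{L}}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\arsinh}{\operatorname{arsinh}}

\begin{document}

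\title{Exact conditions for Turing instability on $m$-directed hypergraphs beyond natural coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Near a homogeneous equilibrium, a reaction--diffusion system on an $m$-directed hypergraph is governed by two Laplace matrices, which in general do not commute. The available theory of Turing instability merges them by assuming that all species weigh head nodes and tail nodes in the same proportion. We show that, when these proportions differ, a single hypergraph with $m\geq 2$ can imitate any directed multiplex network with one layer per species. This allows us to determine, up to borderline cases, all the eigenvalues that such hypergraphs can produce. Without cross-coupling, the supremum of the growth rate is the largest real eigenvalue of the reaction Jacobian with its off-diagonal entries replaced by their moduli, whatever the sizes of heads and tails and however small the mismatch. For two species with stable kinetics, some hypergraph is Turing unstable if and only if the permanent of the Jacobian is negative. No activator is needed, in contrast with directed networks and with natural coupling: for the Brusselator the threshold drops from $b>1$ to $b>1/2$. We also prove that stationary patterns bifurcate in the nonlinear system, and that the least number of nodes supporting an activator-free instability scales as the inverse of the mismatch.
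\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Spots, stripes and waves appear in many chemical and biological systems whose constituents are identical and start from almost the same state. Turing explained how this can happen: an equilibrium that is stable for the local reactions may be destabilized by transport~\cite{Turing}. In the classical two-species setting, one species must be an activator, which promotes its own growth, and the other must spread faster~\cite{GM}. The mechanism carries over to lattices~\cite{OS} and networks~\cite{NM}, where Laplace eigenvalues take the place of wave numbers. On directed networks these eigenvalues are complex. This relaxes the requirement on the diffusion coefficients~\cite{Asllani14}, although an activator remains necessary. On multiplex networks each species has its own Laplace matrix, and the known criteria are perturbative~\cite{AsllaniMux}, of mean-field type~\cite{Kouvaris}, or restricted to commuting layers~\cite{Ritchie}.

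When units interact in groups, the natural support is a hypergraph~\cite{Battiston}. Turing theory was extended to undirected hypergraphs in~\cite{CFN,Muolo23}. Directed group interactions were studied in~\cite{Gallo} in connection with synchronization. In an $m$-directed hyperedge, $m$ \emph{head} nodes influence one another and are driven by $q$ \emph{tail} nodes, which receive no feedback.

The theory of Turing instability on these structures is due to Dorchain, Segnou, Muolo and Carletti~\cite{DSMC}. They found that the linearization involves a symmetric head--head Laplace matrix and an asymmetric head--tail one. Under a \emph{generalized natural coupling} assumption, by which the two corresponding coupling Jacobians are proportional, they combined these matrices into one and obtained a dispersion relation. They then showed, for the Brusselator on hyperrings, that directionality can create instabilities and that a larger $m$ usually enlarges the unstable region. As far as we know, later work has not removed the assumption. The linear and weakly nonlinear theory of Mouyebe and Bloch~\cite{MB} concerns hyperedges with one head. Segnou, Carletti and Ghosh~\cite{SCG} also take $m=1$, and leave $m>1$ open because the two matrices need not share an eigenbasis.

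In this work we drop the assumption and ask which kinetics can be destabilized by \emph{some} $m$-directed hypergraph, and at what rate. Let $\J$ be the reaction Jacobian and let $\J^\sharp$ be obtained from it by taking the moduli of the off-diagonal entries. Suppose that there is no cross-coupling and that the species have pairwise different ratios of head to tail diffusivity, which is the generic situation. We prove that, for every $m\ge2$ and $q\ge1$, the supremum of the growth rate is exactly the largest real eigenvalue of $\J^\sharp$. For two species with stable kinetics the condition for instability becomes
\begin{equation*}
\per\J:=J_{11}J_{22}+J_{12}J_{21}<0\, .
\end{equation*}
This covers every case in which natural coupling can produce an instability, and in addition an open set of kinetics with no activator. Directionality therefore promotes patterns more strongly than was shown in~\cite{DSMC}. The decisive step is the one from $m=1$ to $m=2$, and larger heads bring no further kinetics into the unstable set.

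Several of our tools are classical. The matrix $\J^\sharp$ is the comparison matrix of the theory of diagonal dominance~\cite{BP}. That a bound of this kind becomes sharp when phases can be chosen freely is the idea behind Varga's minimal Gershgorin sets~\cite{Varga}, and behind the theorem of Hofbauer and So on stability for all off-diagonal delays~\cite{HS}. We also use Cartesian products as in~\cite{Cartesian}, the gambler's ruin formula~\cite{Feller}, diagonal Lyapunov functions~\cite{Cross} and their weighting by spanning trees~\cite{LiShuai}. The new ingredient is a hypergraph that sorts the species according to their ratios. It overcomes the fact that all species share the same hyperedges and the same weights.

Section~\ref{sec:model} introduces the model and proves the general spectral theorem. Section~\ref{sec:TP} derives the conditions for Turing instability and for the bifurcation of patterns. Section~\ref{sec:undir} shows how far from undirected, and how large, a hypergraph must be for the new instability to occur. Section~\ref{sec:example} gives an example with six nodes, and Section~\ref{sec:conc} concludes. The longer proofs are in the appendices.

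\section{The model}
\label{sec:model}

Fix $m,q\geq1$ and let $d=m+q-1$. A weighted $m$-directed $d$-hypergraph on $N$ nodes is a set of hyperedges $e=(H_e,T_e)$ with weights $w_e>0$, where the head $H_e$ and the tail $T_e$ are disjoint sets of $m$ and $q$ nodes. The state $\vec x_i\in\mathbb R^n$ of node $i$ evolves according to
\begin{equation}
\label{eq:model}
\frac{d\vec x_i}{dt}=\vec f(\vec x_i)+\sigma\sum_{e:\,i\in H_e}w_e\Big[\big\langle \vec h(\vec x_{i_1},\dots,\vec x_{i_{m-1}},\vec x_{j_1},\dots,\vec x_{j_q})\big\rangle_e-\vec h(\vec x_i,\dots,\vec x_i)\Big]\, .
\end{equation}
The brackets $\langle\cdot\rangle_e$ denote the average over the orderings $(i_1,\dots,i_{m-1})$ of $H_e\setminus\{i\}$ and $(j_1,\dots,j_q)$ of $T_e$. This is the model of~\cite{DSMC}, with the factor $(m-1)!\,q!$ absorbed into $\sigma$. We assume that $\vec f$ and $\vec h$ are $C^1$ and that $\vec f(\vec x^*)=0$.

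Let $\J$ be the Jacobian of $\vec f$ at $\vec x^*$. Let $\Jh$ be the sum of the Jacobians of $\vec h$ with respect to its $m-1$ head arguments, and $\Jc$ the sum with respect to its $q$ tail arguments, all evaluated at $\vec x^*$. Ordering the variables by species, the linearization of~\eqref{eq:model} has matrix~\cite{DSMC}
\begin{equation}
\label{eq:lin}
\mathcal J=\J\otimes\Id+\sigma\big(\Jh\otimes\Lh+\Jc\otimes\Lc\big)\, ,
\end{equation}
where
\begin{equation}
\label{eq:laps}
(\Lh y)_i=\sum_{e:\,i\in H_e}\frac{w_e}{m-1}\sum_{j\in H_e\setminus\{i\}}(y_j-y_i)\, ,\qquad
(\Lc y)_i=\sum_{e:\,i\in H_e}\frac{w_e}{q}\sum_{j\in T_e}(y_j-y_i)\, .
\end{equation}
For $m=1$ we set $\Jh=0$ and $\Lh=0$. Both matrices in~\eqref{eq:laps} are \emph{Laplace matrices}: their off-diagonal entries are non-negative and their rows sum to zero. Moreover $\Lh$ is symmetric. Since the weights are arbitrary, we take $\sigma=1$ unless stated otherwise.

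We write $s(\M)$ for the largest real part of an eigenvalue of $\M$, and call $\M$ stable if $s(\M)<0$. A hypergraph is \emph{Turing unstable} if $\J$ is stable and $s(\mathcal J)>0$. For given $\J$, $\Jh$ and $\Jc$ we define
\begin{equation}
\Sigma_{m,q}=\bigcup\spec\mathcal J\, ,\qquad \Gamma_{m,q}=\sup s(\mathcal J)\, ,
\end{equation}
where the union and the supremum run over all weighted $m$-directed $d$-hypergraphs of all sizes.

For a complex square matrix $\Q$, define $\Q^\sharp$ by
\begin{equation}
Q^\sharp_{kk}=\Re\, Q_{kk}\, ,\qquad Q^\sharp_{kl}=|Q_{kl}|\quad (k\neq l)\, .
\end{equation}
We shall use two facts from Perron--Frobenius theory~\cite{BP}, valid for any real matrix $\M$ with non-negative off-diagonal entries.
\begin{itemize}
\item[(P1)] $s(\M)$ is an eigenvalue of $\M$ and has a non-negative eigenvector.
\item[(P2)] If $\M\xi\geq\gamma\xi$ entrywise for some $\xi\geq0$, $\xi\ne0$, then $s(\M)\geq\gamma$.
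\end{itemize}
If $\mathbf D$ is positive diagonal and $s(\M)\ge0$, these facts give $s(\mathbf D\M)\geq s(\M)\min_kD_k$. Applying this also to $\mathbf D^{-1}$, we see that $s(\M)$ and $s(\mathbf D\M)$ always have the same sign.

\subsection{Beyond generalized natural coupling}
\label{ssec:beyond}

Generalized natural coupling means $\Jh=\alpha\Jc$ for one scalar $\alpha\geq0$. We assume instead that $\Jc$ is invertible and that, in suitable real coordinates,
\begin{equation}
\label{eq:ratios}
\Jc^{-1}\Jh=\diag(\alpha_1,\dots,\alpha_n)\, ,\qquad\alpha_k\geq0\, .
\end{equation}
We work in these coordinates and call the $\alpha_k$ the \emph{ratios}. The main case is that of \emph{no cross-coupling}, by which we mean
\begin{equation}
\label{eq:nocross}
\Jh=\diag(\hat D_1,\dots,\hat D_n)\, ,\qquad\Jc=\diag(\check D_1,\dots,\check D_n)\, ,\qquad \hat D_k\geq0\, ,\quad\check D_k>0\, .
\end{equation}
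Then~\eqref{eq:ratios} holds in the original coordinates, with $\alpha_k=\hat D_k/\check D_k$.

Set $\LL(\alpha)=\Lc+\alpha\Lh$ and $\Q(\lambda)=\Jc^{-1}(\J-\lambda\Id)$. For any complex $n\times n$ matrix $\Q$ let
\begin{equation}
\label{eq:calQ}
\mathcal Q=\Q\otimes\Id+\bigoplus_{k=1}^n\LL(\alpha_k)\, .
\end{equation}
For $\Q=\Q(\lambda)$ we have $\mathcal J-\lambda\Id=(\Jc\otimes\Id)\mathcal Q$. Hence $\lambda$ is an eigenvalue of $\mathcal J$ if and only if $\mathcal Q$ is singular.

\begin{theorem}
\label{thm:main}
Let $m\geq2$ and $q\geq1$, and assume~\eqref{eq:ratios} with pairwise distinct ratios. Then
\begin{equation}
\label{eq:main}
\big\{\lambda\in\mathbb C:\ s(\Q(\lambda)^\sharp)>0\big\}\ \subset\ \Sigma_{m,q}\ \subset\ \big\{\lambda\in\mathbb C:\ s(\Q(\lambda)^\sharp)\geq0\big\}\, .
\end{equation}
\end{theorem}

The second inclusion follows from a maximum principle. Let $\mathcal Qy=0$ with $y\neq0$, and put $\xi_k=\max_i|y_{k,i}|$. At a node $i$ where this maximum is reached, $\Re[\bar y_{k,i}(\LL(\alpha_k)y_k)_i]\leq0$, because $\LL(\alpha_k)$ is a Laplace matrix. Multiplying row $(k,i)$ of $\mathcal Qy=0$ by $\bar y_{k,i}$ and taking real parts, we get
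\begin{equation*}
0\leq (\Re\, Q_{kk})\,\xi_k^2+\sum_{l\neq k}|Q_{kl}|\,\xi_k\xi_l\, .
\end{equation*}
Thus $(\Q^\sharp\xi)_k\geq0$ when $\xi_k>0$, and this inequality is obvious when $\xi_k=0$. By (P2), $s(\Q^\sharp)\geq0$.

This argument treats the $n$ matrices $\LL(\alpha_k)$ as if they were unrelated. They are in fact strongly related, and nearly equal when the ratios are close. The first inclusion says that nothing is lost by ignoring this, and we now prove it.

\subsection{Hypergraphs that imitate multiplex networks}
\label{ssec:imitate}

We group the nodes into \emph{cells}. A cell $X$ consists of $\nu=m+q$ nodes $X_t$, $t\in\mathbb Z_\nu$. Our hypergraphs will be invariant under the simultaneous rotation $t\mapsto t+1$ of all the cells. The states that are constant on each cell therefore form an invariant subspace for~\eqref{eq:model}, for $\mathcal J$ and for $\mathcal Q$. We denote the restrictions of these matrices by $\mathcal J^{\rm c}$ and $\mathcal Q^{\rm c}$, and the value of a vector $y$ on $X$ by $y_X$. Eigenvalues of a restriction are eigenvalues of the full matrix.

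We use two building blocks, each joining two different cells. A \emph{link} $X\leftarrow Y$ of rate $r$ consists of the hyperedges
\begin{equation*}
H=\{X_t,\dots,X_{t+m-1}\}\, ,\qquad T=\{Y_t,\dots,Y_{t+q-1}\}\, ,\qquad t\in\mathbb Z_\nu\, ,
\end{equation*}
with weight $r/m$. Every node of $X$ lies in $m$ heads, and each head is contained in $X$. By~\eqref{eq:laps}, the link contributes to $\LL(\alpha)y$ the term
\begin{equation}
\label{eq:link}
r\,(y_Y-y_X)\ \text{ on }X\, ,
\end{equation}
and nothing on $Y$. This term does not depend on $\alpha$.

A \emph{joint} $U\sim V$ of rate $r$, defined for $m\geq2$, consists of the hyperedges
\begin{equation*}
H=\{V_t,U_t,\dots,U_{t+m-2}\}\, ,\qquad T=\{U_{t+m-1},\dots,U_{t+m+q-2}\}\, ,\qquad t\in\mathbb Z_\nu\, ,
\end{equation*}
with weight $r$. A node of $V$ lies in one head, and all the other nodes of that hyperedge are in $U$. A node of $U$ lies in $m-1$ heads, each containing one node of $V$. The joint thus contributes
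\begin{equation}
\label{eq:joint}
r\alpha\,(y_V-y_U)\ \text{ on }U\, ,\qquad r(1+\alpha)(y_U-y_V)\ \text{ on }V\, .
\end{equation}
Neither~\eqref{eq:link} nor~\eqref{eq:joint} depends on $m$ or $q$.

Let $\varphi(\alpha)=\alpha/(2+\alpha)$, which is strictly increasing, and fix a threshold $\theta>0$. A \emph{gate} with inputs $(X,Y)$ consists of two new cells $U$ and $V$, a joint $U\sim V$ of rate $1$, a link $U\leftarrow X$ of rate $\varphi(\theta)$ and a link $V\leftarrow Y$ of rate $1$. The conditions $(\LL(\alpha)y)_U=(\LL(\alpha)y)_V=0$ read
\begin{equation*}
\alpha(y_V-y_U)+\varphi(\theta)(y_X-y_U)=0\, ,\qquad(1+\alpha)(y_U-y_V)+(y_Y-y_V)=0\, .
\end{equation*}
The second gives $y_V-y_U=(y_Y-y_U)/(2+\alpha)$. Substituting in the first,
\begin{equation}
\label{eq:gate}
y_U-y_X=\beta\,(y_Y-y_U)\, ,\qquad\beta=\varphi(\alpha)/\varphi(\theta)\, .
\end{equation}
So $y_U$ is closer to $y_Y$ if $\alpha>\theta$, and closer to $y_X$ if $\alpha<\theta$.

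This bias can be amplified. A \emph{selector} of length $K$ with inputs $(X,Y)$ is a chain of gates $(U^j,V^j)$, $j=1,\dots,2K-1$, with the same threshold. Gate $j$ has inputs $(U^{j-1},U^{j+1})$, where $U^0=X$ and $U^{2K}=Y$. The output of the selector is $Z=U^K$. If $\LL(\alpha)y$ vanishes on all the gates, then by~\eqref{eq:gate} the increments $\Delta_j=y_{U^{j+1}}-y_{U^j}$ obey $\Delta_{j-1}=\beta\Delta_j$. Summing $\Delta_j=\beta^K\Delta_{j+K}$ over $0\leq j<K$ gives $y_Z-y_X=\beta^K(y_Y-y_Z)$, that is,
\begin{equation}
\label{eq:selector}
y_Z=y_X+p_\theta(\alpha)\,(y_Y-y_X)\, ,\qquad p_\theta(\alpha)=\frac{\beta^K}{1+\beta^K}\, .
\end{equation}
As $K\to\infty$, the species with $\alpha_k>\theta$ read the value at $Y$, and those with $\alpha_k<\theta$ read the value at $X$. The inputs occur only in tails, so the selector does not act back on them. Combining selectors leads to the following result, proved in Appendix~\ref{app:imitate}.

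\begin{proposition}
\label{prop:imitate}
Let $m\geq2$ and let the ratios be pairwise distinct. Given any Laplace matrices $\W_1,\dots,\W_n$ of a common size, put $\mathcal W=\Q\otimes\Id+\bigoplus_k\W_k$.
\begin{itemize}
\item[(a)] Every eigenvalue of $\mathcal W$ is a limit of eigenvalues of the matrices $\mathcal Q^{\rm c}$ of hypergraphs made of links and joints.
\item[(b)] If $\Q$ is real and $\det(-\mathcal W)<0$, then one of these hypergraphs has $\det(-\mathcal Q^{\rm c})<0$.
\end{itemize}
\end{proposition}

We may therefore choose the layers $\W_k$ freely. The best choice gives every species its own home nodes, where it reads the other species from their homes with the phase that reinforces it. This is done in Appendix~\ref{app:extremal}, where we prove the next statement.

\begin{proposition}
\label{prop:extremal}
Let $s(\Q^\sharp)>0$.
\begin{itemize}
\item[(a)] There are Laplace matrices $\W_k$ such that $s(\mathcal W)>0$.
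\item[(b)] If $\Q$ is real and $\det(-\Q)>0$, there are Laplace matrices $\W_k$ of size $2n$ such that $\det(-\mathcal W)<0$.
\end{itemize}
\end{proposition}

We also need the spectrum of a ring. For $P\geq2$ and $\rho_\pm\geq0$, consider the Laplace matrix
\begin{equation}
\label{eq:ring}
(\mathbf Cy)_j=\rho_+(y_{j+1}-y_j)+\rho_-(y_{j-1}-y_j)\, ,\qquad j\in\mathbb Z_P\, .
\end{equation}
With $\zeta=e^{2\pi\iota/P}$ and $\iota=\sqrt{-1}$, the vector $(\zeta^j)_j$ has eigenvalue $\rho_+(\zeta-1)+\rho_-(\bar\zeta-1)$. As $\rho_\pm$ vary, this eigenvalue fills the sector
\begin{equation*}
S_P=\{z:\ \Re z\leq0\, ,\ |\Im z|\leq\cot(\pi/P)\,|\Re z|\}\, .
\end{equation*}
Every $z$ with $\Re z<0$ lies in $S_P$ for all large $P$.

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Let $\Q=\Q(\lambda)$ satisfy $s(\Q^\sharp)>0$. By Propositions~\ref{prop:extremal}(a) and~\ref{prop:imitate}(a), there is a hypergraph for which $\mathcal Q^{\rm c}$ has an eigenvalue $\mu$ with $\Re\mu>0$. Choose a ring~\eqref{eq:ring} having $-\mu$ as an eigenvalue. Take $P$ copies of the hypergraph, and link every cell of copy $j$ to the same cell of the copies $j\pm1$, with rates $\rho_\pm$. By~\eqref{eq:link}, these links act in the same way on all species. The restricted matrix of the new hypergraph is therefore $\mathcal Q^{\rm c}\otimes\Id+\Id\otimes\mathbf C$, which has the eigenvalue $\mu-\mu=0$. Hence $\lambda\in\Sigma_{m,q}$.
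\end{proof}

\subsection{Natural coupling and $1$-directed hypergraphs}
\label{ssec:natural}

For comparison, suppose that $\Jh=\alpha\Jc$ with $\alpha\geq0$. This is the setting of~\cite{DSMC}, and it includes $m=1$ and directed networks. Then $\mathcal J=\J\otimes\Id+\Jc\otimes\LL(\alpha)$. Triangularizing $\LL(\alpha)$ shows that $\spec\mathcal J$ is the union of the spectra of $\J+\Lambda\Jc$ over the eigenvalues $\Lambda$ of $\LL(\alpha)$. By Gershgorin's theorem, $\Lambda=0$ or $\Re\Lambda<0$. Conversely, every such $\Lambda$ is realized by a ring of links. Therefore
\begin{equation}
\label{eq:natural}
\Sigma_{m,q}=\bigcup_{z=0\ \text{or}\ \Re z<0}\spec(\J+z\Jc)\qquad\text{for all }m,q\geq1\, .
\end{equation}
Under natural coupling, $m$-directed hypergraphs as a class thus produce exactly the same eigenvalues as directed networks. The enhancement with $m$ found in~\cite{DSMC} is a property of the hyperrings considered there, at fixed size and weights.

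\section{Turing patterns in $m$-directed $d$-hypergraphs}
\label{sec:TP}

We now turn to the usual setting of Turing theory, in which there is no cross-coupling.

\begin{theorem}
\label{thm:turing}
Let $m\geq2$ and $q\geq1$, and assume~\eqref{eq:nocross} with pairwise distinct ratios.
\begin{itemize}
\item[(a)] The set $\Sigma_{m,q}$ contains the half-plane $\Re\lambda<s(\J^\sharp)$ and is contained in its closure. In particular
\begin{equation}
\label{eq:gamma}
\Gamma_{m,q}=s(\J^\sharp)\, .
\end{equation}
\item[(b)] If $\J$ is stable, a Turing unstable hypergraph exists if and only if $s(\J^\sharp)>0$. It can then be chosen strongly connected and with all weights equal to $1$, for a suitable $\sigma$.
\item[(c)] If $\J$ is stable and $s(\J^\sharp)>0$, there are a hypergraph and a value $\sigma_c>0$ such that every neighborhood of $(\vec x^*,\dots,\vec x^*;\sigma_c)$ contains non-homogeneous stationary solutions of the nonlinear system~\eqref{eq:model}.
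\end{itemize}
\end{theorem}

\begin{proof}
Here $\Q(\lambda)^\sharp=\Jc^{-1}\big(\J^\sharp-(\Re\lambda)\Id\big)$ with $\Jc$ positive diagonal. So $s(\Q(\lambda)^\sharp)$ has the sign of $s(\J^\sharp)-\Re\lambda$, and (a) follows from Theorem~\ref{thm:main}. The equivalence in (b) follows from (a). The last claim of (b) and part (c) are proved in Appendix~\ref{app:bif}.
\end{proof}

By (a), stationary modes and wave modes of every frequency are possible at every growth rate below $s(\J^\sharp)$. The diffusivities do not appear in~\eqref{eq:gamma}. In particular, all species may have the same total diffusivity $\hat D_k+\check D_k$.

\begin{remark}
The maximum principle only requires that each species diffuse through some Laplace matrix. The bound $s(\mathcal J)\leq s(\J^\sharp)$ therefore also holds when some ratios coincide, on hypergraphs that mix several values of $d$ and $m$ (each coupling satisfying~\eqref{eq:nocross}), and on all directed multiplex networks with one layer per species. By~\eqref{eq:gamma}, hyperedges with two heads and one tail already come arbitrarily close to this bound.
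\end{remark}

For two species the ratios are either equal or distinct, so the classification is complete.

\begin{corollary}
\label{cor:two}
Let $n=2$, assume~\eqref{eq:nocross}, and let $\J$ be stable.
\begin{itemize}
\item[(a)] Let $m=1$ or $\alpha_1=\alpha_2$. Then $\Gamma_{m,q}=\max\{J_{11},J_{22},s(\J)\}$ if $\check D_1\neq\check D_2$, and $\Gamma_{m,q}=s(\J)$ otherwise. A Turing instability thus requires $J_{11}>0$ or $J_{22}>0$.
\item[(b)] Let $m\geq2$ and $\alpha_1\neq\alpha_2$. Then
\begin{equation}
\label{eq:gamma2}
\Gamma_{m,q}=\frac{J_{11}+J_{22}}2+\sqrt{\frac{(J_{11}-J_{22})^2}{4}+|J_{12}J_{21}|}\, ,
\end{equation}
and a Turing unstable hypergraph exists if and only if $\per\J<0$.
\end{itemize}
\end{corollary}

\begin{proof}
(a) We use~\eqref{eq:natural}. If $\check D_1=\check D_2$, the term $z\Jc$ only shifts the spectrum to the left. Let $\check D_1\neq\check D_2$. For $z=\iota y$ and $y\to\infty$, the eigenvalues of $\J+z\Jc$ are $\iota y\check D_k+J_{kk}+O(1/y)$. By continuity in $z$, and using also $z=0$, we get $\Gamma_{m,q}\geq\max\{J_{11},J_{22},s(\J)\}$.

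If $\gamma$ exceeds this maximum, then $\mathbf A=\J-\gamma\Id$ has negative diagonal entries and positive determinant. There is then $t>0$ with $(A_{12}+tA_{21})^2<4tA_{11}A_{22}$: take $t=|A_{12}/A_{21}|$ if $A_{12}A_{21}\neq0$, $t$ small if $A_{12}=0$, and $t$ large if $A_{21}=0$. The Hermitian part of $\diag(1,t)(\mathbf A+z\Jc)$ is negative definite for $\Re z\leq0$. Hence $\mathbf A+z\Jc$ is stable and $\Gamma_{m,q}\leq\gamma$.

(b) Formula~\eqref{eq:gamma2} is~\eqref{eq:gamma}. Since $\tr\J^\sharp=\tr\J<0$, it is positive exactly when $\det\J^\sharp<0$. If $J_{12}J_{21}<0$, then $\det\J^\sharp=\per\J$. If $J_{12}J_{21}\geq0$, then $\det\J^\sharp=\det\J>0$ and $\per\J\geq\det\J>0$.
\end{proof}

Part (a) summarizes what the theory of~\cite{Asllani14,DSMC} can yield. Whenever $J_{12}J_{21}<0$, which is necessary for an instability in both cases, the rate~\eqref{eq:gamma2} is strictly larger than the one in (a). Moreover, (b) gives instabilities for all kinetics with
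\begin{equation}
\label{eq:free}
J_{11}<0\, ,\qquad J_{22}<0\, ,\qquad\kappa:=-\frac{J_{12}J_{21}}{J_{11}J_{22}}>1\, .
\end{equation}
These are negative feedback loops in which both species decay on their own. We call the corresponding instability \emph{activator-free}.

As an illustration we take the Brusselator in the form used in~\cite{DSMC}, with $b,c>0$:
\begin{equation}
\label{eq:bruss}
\vec f(u,v)=\begin{pmatrix}1-(b+1)u+cu^2v\\ bu-cu^2v\end{pmatrix}\, ,\qquad\vec x^*=\Big(1,\frac bc\Big)\, ,\qquad\J=\begin{pmatrix}b-1&c\\-b&-c\end{pmatrix}\, .
\end{equation}
The kinetics is stable for $b<1+c$, and $\per\J=c(1-2b)$. For $m=d=2$, the coupling $\vec h=(D_uu_1^2u_2^2,\,D_vv_1^2v_2^2)$ of~\cite{DSMC} has $\alpha_1=\alpha_2=1$, and no hypergraph is unstable unless $b>1$. Now replace $v_1^2$ by $v_1^{2+\varepsilon}$, with $\varepsilon>0$ arbitrarily small. Then $\alpha_2=1+\varepsilon/2$, and Turing unstable hypergraphs exist exactly for
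\begin{equation*}
1/2<b<1+c\, ,
\end{equation*}
whatever the positive constants $D_u$ and $D_v$.

\begin{remark}[Cross-coupling]
In the setting of Theorem~\ref{thm:main}, put $\mathbf B=\Jc^{-1}$. Suppose that $B_{k_1k_2}B_{k_2k_3}\cdots B_{k_rk_1}\neq0$ for some distinct indices $k_1,\dots,k_r$, with $r\geq2$. Then $\Gamma_{m,q}=+\infty$ for \emph{every} $\J$. Indeed, for $\lambda=\gamma+\iota\omega$ the diagonal of $\Q(\lambda)^\sharp$ does not depend on $\omega$, while $|Q_{kl}(\lambda)|\geq|\omega B_{kl}|$. Applying (P2) to the indicator vector of $\{k_1,\dots,k_r\}$ gives $s(\Q(\lambda)^\sharp)>0$ for large $\omega$, whatever $\gamma$.

This happens, for instance, if $n=2$ and $\Jh$, $\Jc$ are symmetric, positive definite and do not commute. Choose $\mathbf V$ with $\mathbf V^\top\Jc\mathbf V=\Id$ and $\mathbf V^\top\Jh\mathbf V$ diagonal. In the basis given by its columns, \eqref{eq:ratios} holds and $\mathbf B=\mathbf V^\top\mathbf V$ is symmetric. Non-commutation forces $\alpha_1\neq\alpha_2$ and $B_{12}\neq0$.
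\end{remark}

\section{From undirected to $m$-directed hypergraphs: imbalance and size}
\label{sec:undir}

As in~\cite{DSMC}, an undirected hyperedge is the superposition, with equal weights, of all its splittings into a head and a tail. For $m\geq2$ this gives $\Lh=\Lc$ by symmetry. The problem then reduces to the classical one with diffusion matrix $\Jh+\Jc$, and the ratios play no role. More generally, we call a hypergraph \emph{balanced} if the columns of $\Lc$ sum to zero.

The next theorem shows that the activator-free instability requires imbalance. It also explains the jump between the two parts of Corollary~\ref{cor:two}: as the ratios approach each other, the unstable hypergraphs must grow.

\begin{theorem}
\label{thm:size}
Let $n=2$, $m\geq2$ and $q\geq1$. Assume~\eqref{eq:nocross} and~\eqref{eq:free}, with $\alpha_1>0$ and $\alpha_2=\alpha_1e^\delta$, $\delta>0$. Then no balanced hypergraph is Turing unstable. The least number $N_{\min}$ of nodes of a Turing unstable weighted hypergraph satisfies
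\begin{equation}
\label{eq:size}
N_{\min}>1+\frac4\delta\,\arsinh\frac1{\sqrt\kappa}\, ,\qquad\text{and}\qquad N_{\min}\leq\frac C\delta\quad\text{if }\delta\leq1\, ,
\end{equation}
where $C$ depends only on $\J$, $\Jc$, $\alpha_1$, $m$ and $q$.
\end{theorem}

The proof is in Appendix~\ref{app:size}. The order $1/\delta$ is thus optimal. For the kinetics~\eqref{eq:free}, the stability predicted by natural coupling persists on all hypergraphs when $N\delta$ is small, and fails on some of them when $N\delta$ exceeds a constant.

\section{An example of Turing instability without an activator}
\label{sec:example}

When the ratios are very different, a few nodes suffice. Take $m=2$, $q=1$ and the six nodes $1,2,3,1',2',3'$. The hyperedges are
\begin{equation*}
(\{1,2\},\{3'\})\ \text{ with weight }10\, ,\qquad(\{1,3\},\{2\})\ \text{ and }\ (\{2,3\},\{1\})\ \text{ with weight }0.01\, ,
\end{equation*}
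together with their images under the exchange of primed and unprimed nodes. The vectors with $y_1=y_2$ and $y_{i'}=-y_i$ form an invariant subspace. In the coordinates $(y_1,y_3)$,
\begin{equation*}
\Lc=\begin{pmatrix}-10&-10\\0.02&-0.02\end{pmatrix}\, ,\qquad\Lh=\begin{pmatrix}-0.01&0.01\\0.02&-0.02\end{pmatrix}\, .
\end{equation*}
Consider the Brusselator~\eqref{eq:bruss} with $b=0.9$ and $c=1$, so that $J_{11}=-0.1$ and $J_{22}=-1$. Take any coupling with $\Jh=\diag(0,300)$ and $\Jc=\diag(1,\varepsilon)$. At $\varepsilon=0$, the restriction of $-\mathcal J$ to the subspace is
\begin{equation*}
\begin{pmatrix}\mathbf A_u&-\Id\\0.9\,\Id&\mathbf A_v\end{pmatrix}\, ,\qquad
\mathbf A_u=\begin{pmatrix}10.1&10\\-0.02&0.12\end{pmatrix}\, ,\qquad
\mathbf A_v=\begin{pmatrix}4&-3\\-6&7\end{pmatrix}\, .
\end{equation*}
Its determinant is exactly
\begin{equation*}
\det(\mathbf A_u\mathbf A_v+0.9\,\Id)=\det\begin{pmatrix}-18.7&39.7\\-0.8&1.8\end{pmatrix}=-1.9\, .
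\end{equation*}
It remains negative for small $\varepsilon>0$, so $\mathcal J$ has a positive real eigenvalue. By Corollary~\ref{cor:two}(a), these kinetics cannot be destabilized on any directed network, nor on any hypergraph with natural coupling.

The mechanism can be read from the structure. The heads keep $v$ nearly uniform on $\{1,2,3\}$. An excess of $v$ there raises $u$ at node $3$, while the opposite perturbation lowers $u$ at node $3'$. Nodes $1$ and $2$ copy $u$ from their tail $3'$, so the mean of $u$ on $\{1,2,3\}$ falls. Since $J_{21}<0$, this raises $v$ further. The hypergraph has turned a negative feedback into a positive one.

\section{Conclusions}
\label{sec:conc}

We have determined which kinetics can be destabilized by $m$-directed hypergraphs without assuming natural coupling. With that assumption, these hypergraphs yield the same eigenvalues as directed networks. With distinct ratios and at least two heads, they imitate arbitrary directed multiplex networks, and in the absence of cross-coupling the supremum of the growth rate is $s(\J^\sharp)$. For two species, the need for an activator is replaced by the weaker condition $\per\J<0$. The additional instabilities require an unbalanced hypergraph, whose least size is of the order of the inverse of the mismatch between the ratios.

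These criteria concern the class of all hypergraphs. Proposition~\ref{prop:imitate} indicates that a scalar dispersion relation for an individual hypergraph should not be expected in general, since that problem contains the one for directed multiplex networks as a limit. We have not obtained a formula for three or more species when some but not all ratios coincide, nor treated negative or complex ratios. Finally, we proved that stationary patterns bifurcate, but not that they are stable. Their stability depends on the nonlinear terms and could be studied by extending~\cite{MB} to hyperedges with several heads.

\appendix

\section{Proof of Proposition~\ref{prop:imitate}}
\label{app:imitate}

We start with a standard elimination of fast variables.

\begin{lemma}
\label{lem:fast}
Let $\mathbf F$ be a stable matrix, and put
\begin{equation*}
\M_\tau=\begin{pmatrix}\M_{11}&\M_{12}\\\M_{21}+\tau\mathbf G&\M_{22}+\tau\mathbf F\end{pmatrix}\, ,\qquad\M_{\rm red}=\M_{11}-\M_{12}\mathbf F^{-1}\mathbf G\, .
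\end{equation*}
Every eigenvalue of $\M_{\rm red}$ is a limit of eigenvalues of $\M_\tau$ as $\tau\to\infty$. If all the blocks are real and $\det(-\M_{\rm red})<0$, then $\det(-\M_\tau)<0$ for large $\tau$.
\end{lemma}

\begin{proof}
Let $p$ be the size of $\mathbf F$. Divide the last $p$ rows of $\mu\Id-\M_\tau$ by $\tau$ and use the Schur complement. Uniformly for $\mu$ in compact sets,
\begin{equation*}
\tau^{-p}\det(\mu\Id-\M_\tau)\longrightarrow\det\begin{pmatrix}\mu\Id-\M_{11}&-\M_{12}\\-\mathbf G&-\mathbf F\end{pmatrix}=\det(-\mathbf F)\det(\mu\Id-\M_{\rm red})\, .
\end{equation*}
The first claim follows from Hurwitz's theorem on the zeros of holomorphic functions. The second follows by taking $\mu=0$, because $\det(-\mathbf F)>0$ for a real stable matrix.
\end{proof}

Thus $\M_{\rm red}$ is obtained by solving $\mathbf Gy+\mathbf Fz=0$ for the fast variables $z$ and substituting the result in the rows of the slow variables $y$.

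Let $N_0$ be the size of the $\W_k$, and introduce the \emph{core} cells $X^1,\dots,X^{N_0}$. For each species $l$ choose thresholds $\theta_l^-<\alpha_l<\theta_l^+$ such that $[\theta_l^-,\theta_l^+]$ contains no other ratio, with $\theta_l^->0$ if $\alpha_l>0$. For each $l$ and each $i\neq j$ with $(\W_l)_{ij}>0$, add the following:
\begin{enumerate}
\item a selector of length $K$, with threshold $\theta_l^-$, inputs $(X^i,X^j)$ and output $Z$; if $\alpha_l=0$, omit it, set $Z=X^j$ and read $p_{\theta_l^-}$ as $1$;
\item a selector of length $K$, with threshold $\theta_l^+$, inputs $(Z,X^i)$ and output $Z'$;
\item a link $X^i\leftarrow Z'$ of rate $(\W_l)_{ij}$.
\end{enumerate}
Then multiply all the rates inside the selectors by $\tau$.

Take the values on the core cells as slow variables and those on the selector cells as fast variables. Core cells occur in the selectors only as tails, so their rows do not contain $\tau$. Hence $\mathcal Q^{\rm c}$ has the form required in Lemma~\ref{lem:fast}. Here $\mathbf F=\bigoplus_k\mathbf F_k$, where $\mathbf F_k$ is the block of the cell matrix of $\LL(\alpha_k)$ indexed by the selector cells, at $\tau=1$.

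Inside a selector, the rates from $V^j$ to $U^j$ and from $U^j$ to $U^{j-1}$ are $1+\alpha_k>0$ and $\varphi(\theta)>0$. From every selector cell there is thus a path of positive rates to the first input, and from there to a core cell. So $\mathbf F_k$ generates a finite Markov chain, killed on the core, in which all states are transient. Therefore $e^{t\mathbf F_k}\to0$, and $\mathbf F$ is stable.

The equations $\mathbf Gy+\mathbf Fz=0$ are those solved in~\eqref{eq:selector}. For species $k$ they give
\begin{equation*}
y_{Z'}-y_{X^i}=\chi_{lk}\,(y_{X^j}-y_{X^i})\, ,\qquad\chi_{lk}=p_{\theta_l^-}(\alpha_k)\big[1-p_{\theta_l^+}(\alpha_k)\big]\, .
\end{equation*}
The reduced matrix is consequently
\begin{equation}
\label{eq:WK}
\mathcal W^{(K)}=\Q\otimes\Id+\bigoplus_{k=1}^n\Big(\sum_{l=1}^n\chi_{lk}\W_l\Big)\, .
\end{equation}
As $K\to\infty$, $\chi_{lk}$ tends to $1$ if $l=k$ and to $0$ otherwise, so $\mathcal W^{(K)}\to\mathcal W$. Both claims follow by taking first $K$ large and then $\tau$ large. \qed

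\section{Proof of Proposition~\ref{prop:extremal}}
\label{app:extremal}

Fix $P\geq2$, shifts $t_{kl}\in\mathbb Z_P$ for $k\neq l$, numbers $z_k\in S_P$ and a rate $R>0$. The nodes are the pairs $(k,j)$ with $1\leq k\leq n$ and $j\in\mathbb Z_P$. We write $y_l(k,j)$ for the value of species $l$ at $(k,j)$. The layer $\W_l$ is defined as follows.
\begin{itemize}
\item On the \emph{home} nodes $(l,j)$, it is a ring $\mathbf C_l$ of the form~\eqref{eq:ring}, having eigenvalue $z_l$ on the vector $(\zeta^j)_j$.
\item At a node $(k,j)$ with $k\neq l$, it is $(\W_ly_l)(k,j)=R\,[\,y_l(l,j+t_{kl})-y_l(k,j)\,]$.
\end{itemize}
Apply Lemma~\ref{lem:fast} to $\mathcal W$, with $\tau=R$, $\mathbf F=-\Id$ and the slow variables $\eta_k(j)=y_k(k,j)$. The fast variables are replaced by $y_l(k,j)=\eta_l(j+t_{kl})$, so
\begin{equation*}
(\M_{\rm red}\,\eta)_k(j)=Q_{kk}\,\eta_k(j)+(\mathbf C_k\eta_k)_j+\sum_{l\neq k}Q_{kl}\,\eta_l(j+t_{kl})\, .
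\end{equation*}
On the vectors $\eta_k(j)=\xi_k\zeta^j$, this acts as the $n\times n$ matrix $\widetilde\Q$ with
\begin{equation*}
\widetilde Q_{kk}=Q_{kk}+z_k\, ,\qquad\widetilde Q_{kl}=Q_{kl}\,\zeta^{t_{kl}}\quad(k\neq l)\, .
\end{equation*}

(a) Fix $0<\varepsilon<s(\Q^\sharp)$ and put $z_k=-\varepsilon-\iota\,\Im Q_{kk}$, which lies in $S_P$ for large $P$. Choose $t_{kl}$ so that the argument of each non-zero $Q_{kl}\zeta^{t_{kl}}$ is at most $\pi/P$ in modulus. Then $\widetilde\Q\to\Q^\sharp-\varepsilon\Id$ as $P\to\infty$, so $s(\widetilde\Q)>0$ for large $P$. Fixing such a $P$, Lemma~\ref{lem:fast} gives $s(\mathcal W)>0$ for large $R$.

(b) Take $P=2$, so that $\zeta=-1$. Put $t_{kl}=0$ if $Q_{kl}\geq0$ and $t_{kl}=1$ otherwise, and let $z_k=-\rho_k$ with $\rho_k\geq0$. Then $\M_{\rm red}$ acts as $\Q$ on the vectors constant in $j$, and as $\Q^\sharp-\diag(\rho_k)$ on the alternating ones. Hence
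\begin{equation*}
\det(-\M_{\rm red})=\det(-\Q)\,\det\big(\diag(\rho_k)-\Q^\sharp\big)\, .
\end{equation*}
Some principal minor of $-\Q^\sharp$ is negative. Otherwise $\det(\mu\Id-\Q^\sharp)$ would be positive for all $\mu>0$, whereas by (P1) it vanishes at $\mu=s(\Q^\sharp)>0$. Let $I$ be the index set of such a minor. Take $\rho_k=0$ for $k\in I$ and $\rho_k=\rho$ for $k\notin I$. The last determinant is then a polynomial in $\rho$ whose leading coefficient is that minor, so it is negative for large $\rho$. Thus $\det(-\M_{\rm red})<0$, and Lemma~\ref{lem:fast} gives $\det(-\mathcal W)<0$ for large $R$. \qed

\section{Stationary patterns and unweighted hypergraphs}
\label{app:bif}

We complete the proof of Theorem~\ref{thm:turing}. Let $\J$ be stable with $s(\J^\sharp)>0$, and put $\Q=\Jc^{-1}\J$. Then $\det(-\Q)>0$ and $s(\Q^\sharp)>0$. By Propositions~\ref{prop:extremal}(b) and~\ref{prop:imitate}(b), there is a hypergraph with $\det(-\mathcal Q^{\rm c})<0$. Since $\mathcal J^{\rm c}=(\Jc\otimes\Id)\mathcal Q^{\rm c}$, we have
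\begin{equation}
\label{eq:negdet}
\det(-\mathcal J^{\rm c})<0\qquad\text{at }\sigma=1\, .
\end{equation}
In particular $\mathcal J^{\rm c}$ has a positive real eigenvalue.

\emph{Proof of (c).} We use Krasnosel'skii's degree argument~\cite{Kras}. The determinant $\det(-\mathcal J^{\rm c})$ is a polynomial in $\sigma$. It is positive at $\sigma=0$, where it is a power of $\det(-\J)$. By~\eqref{eq:negdet}, it changes sign at an isolated zero $\sigma_c\in(0,1)$.

Restrict the vector field~\eqref{eq:model} to the states that are constant on cells, and fix a small $\varepsilon>0$. At $\sigma=\sigma_c\pm\varepsilon$, the homogeneous equilibrium is a non-degenerate zero, and the two Jacobian determinants have opposite signs. On every sufficiently small ball centered at it, the two Brouwer degrees therefore differ. By homotopy invariance, the vector field vanishes on the boundary of that ball for some $\sigma\in(\sigma_c-\varepsilon,\sigma_c+\varepsilon)$. This stationary solution is not homogeneous. Indeed, a homogeneous stationary solution is a zero of $\vec f$, and $\vec x^*$ is an isolated zero because $\J$ is invertible. Since $\varepsilon$ and the radius can be taken arbitrarily small, (c) follows.

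\emph{Proof of the last claim of (b).} Inequality~\eqref{eq:negdet} persists under small changes of the rates. We may thus add links of small rate between all ordered pairs of cells, merge parallel links, and assume all rates to be rational. Multiplying them by a common integer and dividing $\sigma$ by the same integer, we make them integer multiples of $m$.

Now enlarge the cells, so that $\nu\geq m+q$ exceeds every rate. A link of rate $mr$ is realized by the hyperedges of weight $1$
\begin{equation*}
H=\{X_t,\dots,X_{t+m-1}\}\, ,\qquad T=\{Y_{t+a},\dots,Y_{t+a+q-1}\}\, ,\qquad t\in\mathbb Z_\nu\, ,\quad 0\leq a<r\, .
\end{equation*}
A joint of rate $r$ is realized with weight $1$ by replacing $V_t$ with $V_{t+a}$ in its definition, for $0\leq a<r$. All these hyperedges are distinct. Formulas~\eqref{eq:link} and~\eqref{eq:joint} are unchanged, and so is $\mathcal J^{\rm c}$. Finally, since $m\geq2$, each node $X_t$ is driven by $Y_t$ and $Y_{t-1}$ for every cell $Y\neq X$. Hence $\Lc$ is irreducible, that is, the hypergraph is strongly connected. \qed

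\section{Proof of Theorem~\ref{thm:size}}
\label{app:size}

\emph{A Lyapunov function.} Let $u$ and $v$ be the perturbations of the two species. Suppose that $\pi_1$ and $\pi_2$ are positive vectors with $\pi_k^\top\LL(\alpha_k)=0$, and put
\begin{equation*}
E=\sum_i\big(\pi_{1,i}\,u_i^2+\pi_{2,i}\,v_i^2\big)\, .
\end{equation*}
For a Laplace matrix $\LL$ with $\pi^\top\LL=0$, the identity $2u_i(u_j-u_i)=u_j^2-u_i^2-(u_j-u_i)^2$ gives
\begin{equation*}
2\sum_i\pi_iu_i(\LL u)_i=-\sum_{i\neq j}\pi_iL_{ij}(u_i-u_j)^2\leq0\, .
\end{equation*}
So the coupling does not increase $E$ along the linearized flow. With $t_i=\pi_{2,i}/\pi_{1,i}$, the reaction at node $i$ contributes to $dE/dt$ the term
\begin{equation*}
2\pi_{1,i}\big[J_{11}u_i^2+(J_{12}+t_iJ_{21})u_iv_i+t_iJ_{22}v_i^2\big]\, .
\end{equation*}
It is non-positive if $(J_{12}+t_iJ_{21})^2\leq4t_iJ_{11}J_{22}$. Write $t_i=|J_{12}/J_{21}|\,e^{\psi_i}$. Since $J_{12}J_{21}<0$, this condition becomes
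\begin{equation}
\label{eq:sinh}
\kappa\,\sinh^2(\psi_i/2)\leq1\, .
\end{equation}
If~\eqref{eq:sinh} holds at every node, then $E$ is non-increasing and $s(\mathcal J)\leq0$.

On a balanced hypergraph the columns of every $\LL(\alpha)$ sum to zero, because $\Lh$ is symmetric. We can then take $\pi_1$ and $\pi_2$ constant, with all $\psi_i=0$. This proves the first claim.

\emph{Lower bound.} Assume first that $\Lc$ is irreducible. By the Markov chain tree theorem~\cite{AT}, an irreducible Laplace matrix has a positive left null vector whose $i$-th entry is the sum, over the spanning trees directed towards $i$, of the product of the $N-1$ off-diagonal entries along the tree. For $i\neq j$ we have
\begin{equation*}
L(\alpha_1)_{ij}\leq L(\alpha_2)_{ij}\leq e^\delta L(\alpha_1)_{ij}\, .
\end{equation*}
These null vectors therefore satisfy $1\leq\pi_{2,i}/\pi_{1,i}\leq e^{(N-1)\delta}$, an estimate of the kind given in~\cite{OC}. After rescaling $\pi_2$, we obtain $|\psi_i|\leq(N-1)\delta/2$ for all $i$. By~\eqref{eq:sinh},
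\begin{equation*}
(N-1)\,\delta\leq4\arsinh\frac{1}{\sqrt\kappa}\quad\Longrightarrow\quad s(\mathcal J)\leq0\, .
\end{equation*}
If $\Lc$ is reducible, add a weight $\varepsilon>0$ to every possible hyperedge on the $N$ nodes and let $\varepsilon\to0$. The implication persists by continuity of $s$. This proves the lower bound in~\eqref{eq:size}.

\emph{Upper bound.} Put $\Q=\Jc^{-1}\J$. By~\eqref{eq:free}, $\J$ is stable and $s(\J^\sharp)>0$. Proposition~\ref{prop:extremal}(b) then gives layers $\W_1$ and $\W_2$ on four nodes with $\det(-\mathcal W)<0$. They do not depend on $\delta$. By~\eqref{eq:WK} there is $\varepsilon\in(0,1)$, also independent of $\delta$, such that $\det(-\mathcal W^{(K)})<0$ whenever every $\chi_{lk}$ is within $\varepsilon$ of its limit.

Choose $\theta_l^\pm=\alpha_le^{\pm\delta/2}$. Every threshold is at logarithmic distance at least $\delta/2$ from both ratios. For $\delta\leq1$, all ratios and thresholds are at most $\alpha_1e^{3/2}$. Since $d\log\varphi/d\log\alpha=2/(2+\alpha)$, every bias $\beta$ in~\eqref{eq:gate} satisfies
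\begin{equation*}
|\log\beta|\geq c_0\,\delta\, ,\qquad c_0=\frac1{2+\alpha_1e^{3/2}}\, .
\end{equation*}
By~\eqref{eq:selector}, each $\chi_{lk}$ is then within $2e^{-c_0K\delta}$ of its limit. It suffices to take $K=\lceil\log(2/\varepsilon)/(c_0\delta)\rceil$.

For large $\tau$, Lemma~\ref{lem:fast} gives~\eqref{eq:negdet}, and hence a Turing instability. The value of $\tau$ does not affect the number of nodes. The two layers have at most $24$ positive off-diagonal entries in total. Each of them requires two selectors, with $2(2K-1)$ cells each. Therefore
\begin{equation*}
N_{\min}\leq(m+q)\big[4+96\,(2K-1)\big]\leq\frac C\delta\, ,
\end{equation*}
which completes the proof. \qed

\end{document}
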